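# A Krahn–Szegő type inequality for the spectral gap and the double kite conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study connected graphs whose two largest adjacency eigenvalues are as close as possible. First, we prove a Krahn–Szegő type inequality which compares these eigenvalues with those of a path carrying equal weights at its ends. It is an equality for double kites and double comets. Second, we show that for every $n\ge 11$, each connected graph of order $n$ with minimum spectral gap is a double kite. Together with the known cases $n\le10$, this settles Stanić's conjecture (2013), which had otherwise been proved only for sufficiently large $n$. Finally, we complete the proof of the double comet conjecture of Jovović, Koledin and Stanić (2018) for trees.

The method is to cut a graph between two nodal domains and to record each removed part by a boundary weight.

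**Contents.** 1. Introduction · 2. Preliminaries · 3. The two largest adjacency eigenvalues · 4. Applications · 5. Concluding remarks

## 1 Introduction

The fundamental gap of a bounded domain $\Omega\subset\mathbb R^d$ is the difference of its first two Dirichlet eigenvalues. For convex domains, Andrews and Clutterbuck [3] proved that it is at least $3\pi^2/\operatorname{diam}(\Omega)^2$. Without convexity it can be arbitrarily small. The standard example consists of two congruent balls, the extremal set of the Krahn–Szegő inequality, joined by a thin tube.

In a connected graph of given order the tube cannot be arbitrarily thin, so the gap has a minimum. For the random walk, its asymptotic value was found by Aksoy, Chung, Tait and Tobin [2]. For regular graphs, the Aldous–Fill conjecture was recently proved by Abdi and Ghorbani [1] and by Zhu [15].

In this paper we consider the adjacency matrix. Let $\rho_1(G)\ge\rho_2(G)\ge\cdots$ be its eigenvalues, and let $\gamma(G)=\rho_1(G)-\rho_2(G)$ be the *spectral gap*. The *double kite* $DK(r,s)$ consists of two disjoint copies of $K_r$, with a vertex of one joined to a vertex of the other by a path with $s$ internal vertices. The *double comet* $DC(k,\ell)$ is obtained by attaching $k$ leaves to each end of the path $P_\ell$. In 2013, Stanić posed the following conjecture.

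**Conjecture 1.1** ([13]). Among connected graphs of order $n\ge4$, the minimum spectral gap is attained by a double kite.

In 2018, Jovović, Koledin and Stanić proposed an analogue for trees.

**Conjecture 1.2** ([9]). Among trees of order $n\ge4$, the minimum spectral gap is attained by a double comet.

Both conjectures appear in the problem list of Liu and Ning [11, Section 16]. They were verified by computer for $n\le10$ in [13] and for $n\le20$ in [9], respectively. Recently, Liu, Tait and Wang [12] proved Conjecture 1.1 for sufficiently large $n$, and Cai, Chen and Zhang [4] proved Conjecture 1.2 for $n\ge200$. We settle all the remaining orders, by an argument that does not use [4, 12].

**Theorem 1.3.** *Let $n\ge11$. Every connected graph of order $n$ with minimum spectral gap is a double kite. Hence Conjecture 1.1 holds for every $n$.*

**Theorem 1.4.** *Let $n\ge21$. Every tree of order $n$ with minimum spectral gap among trees is a double comet. Hence Conjecture 1.2 holds for every $n$.*

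Both theorems come from one sharp inequality. For $\lambda>2$, define $t=t(\lambda)>1$ by $\lambda=t+t^{-1}$. For an integer $D\ge1$, let
$$C_D(\lambda)=t-\frac{t-t^{-1}}{t^D+1},\qquad S_D(\lambda)=t+\frac{t-t^{-1}}{t^D-1}.$$

**Theorem 1.5.** *Let $G$ be a connected graph, and let $R\subsetneq V(G)$ induce a connected subgraph of diameter at most $D$. If $\rho_1(G-R)\le\nu$ and $\rho_2(G)>\max\{2,\nu\}$, then*
$$(\rho_1(G)-\nu)\,C_D(\rho_1(G))\ \ge\ (\rho_2(G)-\nu)\,S_D(\rho_2(G)).$$
*Equality holds for $DK(r,D-1)$ with $\nu=r-2$ and for $DC(k,D+1)$ with $\nu=0$, where $r\ge4$, $k\ge5$, $D\ge2$ and $R$ is the central path.*

Our starting point is the nodal domain method of Lin, Liu, Yin and You [10], which builds on Friedman's graphs with boundary [6]. To bound $\rho_2$, they replace each edge between two nodal domains by a pair of reciprocal boundary weights, and they balance the two sides by the Cauchy–Schwarz inequality. We adapt this idea to control $\rho_1$ and $\rho_2$ together. Weights taken from a second eigenvector produce a bridge in every extremal graph. Weights taken from the Perron vector reduce the graph to a path, whose two ends are then balanced in the same manner.

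The study of the Perron vector along a shortest path in terms of $t$ goes back to Cioabă and Gregory [5]; see also [14]. Schur complements are also used for the gap problem in [4].

Section 2 collects the basic tools. Theorem 1.5 is proved in Section 3 and applied to the two conjectures in Section 4. Section 5 contains some remarks.

## 2 Preliminaries

All graphs are finite and simple. We write $A_X$ for the adjacency matrix of $G[X]$, and we omit $G$ from $\rho_1,\rho_2,\gamma$ when it is clear. The eigenvalues of a real symmetric matrix $M$ are $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$. The notation $M\preceq M'$ means that $M'-M$ is positive semidefinite.

### 2.1 Nodal domains and boundary weights

Let $G$ be connected and let $y$ be an eigenvector for $\rho_2$. A *nodal domain* of $y$ is a component $\Omega$ of $G[\{y>0\}]$ or of $G[\{y<0\}]$. Let $W_\Omega$ be the diagonal matrix with entries
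$$(W_\Omega)_{uu}=\sum_{v\sim u,\ v\notin\Omega}|y_v/y_u|,\qquad u\in\Omega .$$
Since $y_uy_v\le0$ on every edge leaving $\Omega$, the eigenvalue equation gives
$$(A_\Omega-W_\Omega)\,y|_\Omega=\rho_2\,y|_\Omega. \tag{2.1}$$
This is the Dirichlet adjacency equation of [10].

### 2.2 Tools from matrix theory

We use the Perron–Frobenius theorem, the Courant–Fischer theorem, and the additivity of inertia under Schur complements [8]. In particular, a proper subgraph of a connected graph has smaller spectral radius.

We shall work either with all graphs or with forests. Let $E_k=K_k$ in the first setting and $E_k=K_{1,k-1}$ in the second. Among graphs, respectively forests, with at most $k$ vertices, the largest spectral radius is $\alpha_k=\rho_1(E_k)$. For $k\ge4$, let $\beta_k$ be the largest value when $E_k$ is excluded. Clearly $\beta_k\ge\alpha_{k-1}$.

For graphs, $\beta_k$ is attained by $K_k-e$, so
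$$\alpha_k=k-1,\qquad \beta_k=\frac{k-3+\sqrt{(k+1)^2-8}}2<k-1-\frac2{k+1}. \tag{2.2}$$
For forests, Hofmeister's bound for trees other than the star [7] gives
$$\alpha_k^2=k-1,\qquad \beta_k^2=\frac{k-1+\sqrt{k^2-6k+13}}2<k-2+\frac1{k-3}. \tag{2.3}$$

### 2.3 Two functions associated with a path

Put $\theta=\ln t$. Then
$$C_D(\lambda)=\frac{\cosh((D/2+1)\theta)}{\cosh(D\theta/2)},\qquad S_D(\lambda)=\frac{\sinh((D/2+1)\theta)}{\sinh(D\theta/2)}.$$
On the path $P$ with vertices $0,\dots,D$, let $f^+_i$ and $f^-_i$ be the multiples of $\cosh((D/2-i)\theta)$ and $\sinh((D/2-i)\theta)$ with $f_0^\pm=1$. They satisfy
$$(\lambda I-A_P)f^+=C_D(\lambda)(e_0+e_D),\qquad(\lambda I-A_P)f^-=S_D(\lambda)(e_0-e_D). \tag{2.4}$$

**Lemma 2.1.** *For $\lambda>2$, the value $C_D(\lambda)$ increases and $S_D(\lambda)$ decreases with $D$. Moreover,*
$$0<C_D<t<S_D,\qquad C_D'\ge1,\qquad 1\le S_D'\le \frac{t^2}{t^2-1}.$$

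*Proof.* Only the derivative bounds need an argument. We have $C_1=\lambda-1$, $C_2=\lambda-2/\lambda$, $S_1=\lambda+1$ and $S_2=\lambda$. Both sequences satisfy $F_{D+2}=\lambda-1/F_D$, so $F_{D+2}'=1+F_D'/F_D^2$. The bounds follow by induction, using $S_D>t$. ∎

**Lemma 2.2.** *Let $\nu\ge2$, $\omega>0$ and $j\in\mathbb R$. As functions of $\theta$ on the range $\lambda>\nu$, both $1+t^j$ and $t/(\lambda-\nu)+\omega$ are log-convex. Also, $t-t^{-1}$ is log-concave for $\theta>0$.*

*Proof.* The second derivative of $\ln(2\cosh\theta-\nu)$ is $(4-\nu\lambda)/(\lambda-\nu)^2<0$. Sums and products of log-convex functions are log-convex, and $\ln\sinh\theta$ is concave. ∎

## 3 The two largest adjacency eigenvalues

### 3.1 Reduction to boundary weights

We first replace everything outside $R$ by weights on $R$.

**Lemma 3.1.** *Let $G$ and $G[R]$ be connected, where $R\subsetneq V(G)$, and suppose that $\rho_1(G-R)\le\nu<\rho_2$. Put $c=(\rho_1-\nu)/(\rho_2-\nu)$. Then $|R|\ge2$, and there is a nonnegative diagonal matrix $W$ such that*
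$$\sigma_1(A_R+W)=\rho_1,\qquad \sigma_2(A_R+cW)\ge\rho_2 .$$

*Proof.* Let $x>0$ be the Perron vector of $G$. Let $K=V(G)\setminus R$, and let $B$ be the $R\times K$ block of $A(G)$. Define $W_{uu}=(Bx_K)_u/x_u$. Then $(A_R+W)x_R=\rho_1x_R$, so $\sigma_1(A_R+W)=\rho_1$.

For $i=1,2$, put $N_i=B(\rho_iI-A_K)^{-1}B^\top$. The matrix $A(G)-\rho_2I$ has at least two nonnegative eigenvalues, and its block $A_K-\rho_2I$ is negative definite. Taking the Schur complement gives $|R|\ge2$ and $\sigma_2(A_R+N_2)\ge\rho_2$. All eigenvalues of $A_K$ are at most $\nu$, so $N_2\preceq cN_1$.

The matrix $N_1$ is entrywise nonnegative, and $N_1x_R=Bx_K=Wx_R$. For every vector $f$,
$$2f_uf_v\le\frac{x_v}{x_u}f_u^2+\frac{x_u}{x_v}f_v^2 .$$
Multiplying by $(N_1)_{uv}$ and summing over $u,v$ gives $N_1\preceq W$. Hence $N_2\preceq cW$. ∎

### 3.2 Comparison with a path

The next proposition says that the extremal configuration is a path with all its weight divided equally between the two ends.

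**Proposition 3.2.** *Let $H$ be a connected graph with at least two vertices and diameter at most $D$. Let $W$ be a nonnegative diagonal matrix, $c\ge1$ and $\lambda=\sigma_1(A(H)+W)$. If*
$$2<\mu\le\min\{\lambda,\ \sigma_2(A(H)+cW)\},$$
*then $c\,C_D(\lambda)\ge S_D(\mu)$.*

*Proof.* We have $\sigma_2(A(H)+W)<\lambda$, and $S_D$ is increasing. After decreasing $c$ and increasing $\mu$ if necessary, we may therefore assume that $\mu=\sigma_2(A(H)+cW)\le\lambda$.

Let $x>0$ and $y$ be eigenvectors of $A(H)+W$ and $A(H)+cW$ for $\lambda$ and $\mu$, respectively. Then $y$ changes sign. Put
$$M=\max_v y_v/x_v>0,\qquad -N=\min_v y_v/x_v<0.$$
Let $P$ be a shortest path from a vertex attaining the maximum to a vertex attaining the minimum. Label its vertices $0,\dots,d$, where $1\le d\le D$. By Lemma 2.1, it suffices to prove $c\,C_d(\lambda)\ge S_d(\mu)$.

Put $a=(\lambda I-A_P)x_P$ and $b=(\mu I-A_P)y_P$. Since $\lambda>2$, we have $a\ne0$. The path $P$ is induced, so
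$$a_i=W_{ii}x_i+\sum_{v\sim i,\ v\notin P}x_v,\qquad b_i=cW_{ii}y_i+\sum_{v\sim i,\ v\notin P}y_v .$$
It follows that
$$a_i\ge0,\qquad -cNa_i\le b_i\le cMa_i. \tag{3.1}$$

The matrices $g=(\lambda I-A_P)^{-1}$ and $g'=(\mu I-A_P)^{-1}$ have positive entries. Write $p=g_{00}=g_{dd}$ and $q=g_{0d}$, and define $p',q'$ similarly. By (2.4),
$$p+q=1/C_d(\lambda),\qquad p'-q'=1/S_d(\mu).$$

Suppose that $c\,C_d(\lambda)<S_d(\mu)$, that is, $cp'-p<cq'+q$. Let $\kappa=N/M$. The Cauchy–Schwarz inequality gives
$$(cq'+\kappa q)(cq'+\kappa^{-1}q)\ge(cq'+q)^2.$$
Hence there is $\zeta>0$ such that
$$cp'-p<\zeta(cq'+\kappa q)=\zeta^{-1}(cq'+\kappa^{-1}q). \tag{3.2}$$
Define $\psi=g'(e_0-\zeta e_d)$ and $\chi=g(Me_0+\zeta Ne_d)>0$. Then
$$\psi^\top b=y_0-\zeta y_d=Mx_0+\zeta Nx_d=\chi^\top a, \tag{3.3}$$
and (3.2) gives
$$cM\psi_0<\chi_0,\qquad -cN\psi_d<\chi_d. \tag{3.4}$$

We extend (3.4) along the path. With $\theta'=\ln t(\mu)$, the entries $g'_{i0}$ and $g'_{id}$ are proportional to $\sinh((d+1-i)\theta')$ and $\sinh((i+1)\theta')$. Thus $\psi_i$ decreases with $i$. For $i<d$, summing the equations for $\psi$ and $\chi$ gives
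$$\psi_i\chi_{i+1}-\psi_{i+1}\chi_i=\chi_0-M\psi_0+(\lambda-\mu)\sum_{j=0}^i\psi_j\chi_j .$$
If $\psi_i>0$, the right-hand side is positive by (3.4). So $\psi_i/\chi_i$ decreases as long as it is positive, and $cM\psi_i<\chi_i$ for all $i$. The same argument from the other end gives $-cN\psi_i<\chi_i$ for all $i$.

Now (3.1) and $a\ne0$ imply $\psi^\top b<\chi^\top a$, contradicting (3.3). ∎

### 3.3 Proof of Theorem 1.5 and explicit bounds

**Proof of Theorem 1.5.** The inequality follows from Lemma 3.1 and Proposition 3.2 with $\lambda=\rho_1$ and $\mu=\rho_2$.

In both equality cases, each end of the central path is joined to all vertices of its own $\nu$-regular graph of order $h$. Here $(\nu,h)=(r-2,r-1)$ or $(0,k)$. We have $S_D(\lambda)\le\lambda$, and $\lambda(\lambda-\nu)<h$ at $\lambda=\max\{2,\nu\}$. So there are unique $\mu_1>\mu_2>\max\{2,\nu\}$ with
$$(\mu_1-\nu)C_D(\mu_1)=h=(\mu_2-\nu)S_D(\mu_2). \tag{3.5}$$
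Extend $f^\pm$ to each attached graph by $(\lambda-\nu)^{-1}$ times its value at the adjacent end. By (2.4), this gives a positive eigenvector for $\mu_1$ and an eigenvector for $\mu_2$. Hence $\rho_1=\mu_1$ and $\rho_2\ge\mu_2$. The inequality already proved gives $\rho_2\le\mu_2$. ∎

For $r\ge4$, let $\tau_r$ be the positive root of $\tau^2=(r-2)(\tau+1)$. Then
$$\tau_r=r-1-\frac1{\tau_r+1},\qquad \tau_r+\frac1{\tau_r}=r-1+\frac1{\tau_r(\tau_r+1)}. \tag{3.6}$$

**Lemma 3.3.** *For $r\ge4$ and $s\ge2$,*
$$\gamma(DK(r,s))<\frac{2}{(\tau_r+1)\tau_r^{\,s}}.$$
*For $k\ge5$, $D\ge2$ and $\tau=\sqrt{k-1}$,*
$$\gamma(DC(k,D+1))<\frac{2k}{2k-1}\cdot\frac{\tau-\tau^{-1}}{\tau^D-1}.$$

*Proof.* For the double kite, put $\tau=\tau_r$ and $D=s+1$. In both cases let $\lambda_*=\tau+\tau^{-1}$ and $\eta_*=\lambda_*-\nu$. Then $\eta_*\tau=h$, so $\mu_2<\lambda_*<\mu_1$. By (3.5) and Lemma 2.1,
$$\eta_*\frac{\tau-\tau^{-1}}{\tau^D+1}\ge(\mu_1-\lambda_*)\bigl(C_D(\lambda_*)+\eta_*\bigr),\qquad
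\eta_*\frac{\tau-\tau^{-1}}{\tau^D-1}\ge(\lambda_*-\mu_2)\bigl(S_D(\mu_2)+\eta_*\bigr).$$
Moreover, $C_D(\lambda_*)>\tau^{D+1}/(\tau^D+1)$ and $S_D(\mu_2)=h/(\mu_2-\nu)>\tau$. Therefore
$$\gamma<\frac{2(\tau-\tau^{-1})}{(\tau^D-1)(1+\tau^2/h)}.$$
For the double comet, this is the claimed bound.

For the double kite,
$$1+\frac{\tau^2}h=1+\tau-\frac{\tau}{\tau^2+\tau+1}>\frac{\tau(\tau+2)}{\tau+1}.$$
The claimed bound follows because $D\ge3$ and
$$\frac{(\tau^2-1)(\tau+1)^2}{\tau^3(\tau+2)}=1-\frac{2\tau+1}{\tau^3(\tau+2)}\le1-\tau^{-D}.\qquad∎$$

**Definition 3.4.** A pair $(\nu,D)$ is *admissible* for a connected graph $G$ if either $\rho_2\le\nu$, or some $R\subsetneq V(G)$ induces a connected subgraph of diameter at most $D$ and satisfies $\rho_1(G-R)\le\nu$.

An admissible pair stays admissible when $\nu$ or $D$ is increased.

**Corollary 3.5.** *Let $(\nu,D)$ be admissible, with $D\ge0$. Let $\lambda\ge\rho_1$ and $0<\eta\le\rho_1-\nu$. Suppose that $\lambda-\gamma>2$ and $\omega\ge(1-t(\lambda-\gamma)^{-2})^{-1}$. Then, with $t=t(\lambda)$,*
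$$\gamma\ \ge\ L_D(\lambda,\eta):=\frac{2(t-t^{-1})}{(t^D+1)(t/\eta+\omega)}.$$

*Proof.* If $\rho_2\le\nu$, then $\gamma\ge\eta>L_D(\lambda,\eta)$. Otherwise Lemma 3.1 applies, and $D\ge1$. Apply Proposition 3.2 to $W+(\lambda-\rho_1)I$, with $\mu=\lambda-\gamma$. Since $1/c\ge1-\gamma/\eta$, we obtain
$$C_D(\lambda)\ge(1-\gamma/\eta)\,S_D(\lambda-\gamma).$$
By Lemma 2.1,
$$\frac{2(t-t^{-1})t^D}{t^{2D}-1}=S_D(\lambda)-C_D(\lambda)\le\gamma\Bigl(\frac{S_D(\lambda)}\eta+\omega\Bigr)\le\gamma\,\frac{t^D}{t^D-1}\Bigl(\frac t\eta+\omega\Bigr).\qquad∎$$

Unless stated otherwise, we use this corollary with $\lambda=\rho_1$ and $\eta=\rho_1-\nu$. Note that
$$L_{D+1}(\lambda,\eta)\ge t^{-1}L_D(\lambda,\eta). \tag{3.7}$$

## 4 Applications

Call $G$ *extremal* if it minimizes $\gamma$ among connected graphs of order $n$, or among trees of order $n$. The symbols $E_k,\alpha_k,\beta_k$ refer to the corresponding setting. The numerical bounds below are evaluations of the displayed formulas, rounded in the safe direction.

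### 4.1 The structure of extremal graphs

**Lemma 4.1.** *An extremal graph $G$ has a bridge whose two sides $V_+,V_-$ satisfy $\rho_1(G[V_\pm])\ge\rho_2(G)$.*

*Proof.* Let $y$ be an eigenvector for $\rho_2$, with a positive nodal domain $\Omega_+$ and a negative nodal domain $\Omega_-$. By adding adjacent vertices one at a time, extend these to a partition $V_+\cup V_-$ into connected sets. Equation (2.1) gives $\rho_1(G[V_\pm])\ge\rho_2$.

Choose an edge $uv$ between $V_+$ and $V_-$, and obtain $G'$ by deleting all other such edges. Let $f$ equal $a|y|$ on $\Omega_+$, $b|y|$ on $\Omega_-$ and $0$ elsewhere, where $a,b\in\mathbb R$. By (2.1),
$$f^\top(A(G')-\rho_2I)f=\sum_{w\in\Omega_+}(W_{\Omega_+})_{ww}f_w^2+\sum_{w\in\Omega_-}(W_{\Omega_-})_{ww}f_w^2+2f_uf_v .$$
If $uv$ joins $\Omega_+$ to $\Omega_-$, this is at least $(a+b)^2|y_uy_v|$. Otherwise $f_uf_v=0$. In both cases the form is nonnegative on a two-dimensional space, so $\rho_2(G')\ge\rho_2(G)$.

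The graph $G'$ is connected. If $G'\ne G$, then $\rho_1(G')<\rho_1(G)$, contradicting extremality. ∎

**Lemma 4.2.** *Let $G$ be extremal of order $n>k$, where $k\ge2$ in (1) and $k\ge4$ in (2) and (3).*

1. *The pair $(\alpha_k,n-2k-1)$ is admissible.*
2. *If $\rho_1\le\alpha_k$, then $(\beta_k,n-2k-1)$ is admissible.*
3. *Let $n\ge2k+2$. For graphs, suppose that $G$ is not a double kite and $\rho_1<k-1+4/k^2$. For trees, suppose that $G$ is not a double comet and $\rho_1^2\le k$. Then $(\beta_k,n-2k)$ is admissible.*

*Proof.* We may assume that $\rho_2$ exceeds the first entry of the pair. By Lemma 4.1, $|V_\pm|>k$ in (1) and $|V_\pm|\ge k$ in (3). In (2), $G$ contains no $E_k$, so again $|V_\pm|>k$.

Order each side by breadth-first search from its end of the bridge, and let $X_\pm$ be its last $k$ vertices. The set $R=V(G)\setminus(X_+\cup X_-)$ is connected and has $n-2k>0$ vertices. No edge joins $X_+$ to $X_-$. This proves (1) and (2).

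For (3), suppose that the pair is not admissible. Let $Y_\pm\ne\emptyset$ be the set of vertices in $X_\pm$ having a neighbor in $R$, and take any $v_\pm\in Y_\pm$. If $G[X_-]\not\cong E_k$, then $R\cup\{v_+\}$ shows that the pair is admissible. By symmetry, both $X_+$ and $X_-$ induce $E_k$.

The connected set $R\cup\{v_+,v_-\}$ has $n-2k+2$ vertices, and deleting it leaves a graph of spectral radius at most $\alpha_{k-1}\le\beta_k$. So its diameter exceeds $n-2k$, and it induces a path. Since $R$ is connected and $v_+\not\sim v_-$, the ends of this path are $v_+$ and $v_-$.

This holds for every choice of $v_\pm$. Thus $R$ is a path, all edges from $X_+$ to $R$ meet one end of it, and all edges from $X_-$ to $R$ meet the other.

For graphs, suppose that $|Y_+|\ge2$. Compress $A(G)$ to the span of the indicator vectors of $X_+$ and of the adjacent end of $R$. This gives $\rho_1(\rho_1-k+1)\ge4/k$, which is impossible when $\rho_1<k-1+4/k^2<k$. Hence $|Y_+|=1$, and likewise $|Y_-|=1$. So $G$ is a double kite, a contradiction.

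For trees, $|Y_\pm|=1$ because there are no cycles. Neither $v_+$ nor $v_-$ is the center of its star, since otherwise $G$ would properly contain $K_{1,k}$. So $G$ is a double comet, a contradiction. ∎

### 4.2 The proof of Stanić's conjecture

**Proof of Theorem 1.3.** Suppose that $G$ is extremal of order $n\ge11$ and is not a double kite. Since $\tau_4=1+\sqrt3$, Lemma 3.3 gives
$$\gamma<\frac2{(\tau_4+1)\tau_4^{\,n-8}}<0.0263\,\tau_4^{\,11-n}. \tag{4.1}$$
The bound $\gamma<0.0263$ justifies all the choices of $\omega$ below.

**Case 1.** $\rho_1\le3$.

Apply Corollary 3.5 with the following data. In the first row, take $\lambda=2.2$ and $\eta=0.8$, which is allowed because $\rho_1\ge2-2/n$. In the other rows, the last column bounds $L_D$ at the two endpoints.

| Range of $\rho_1$ | $(\nu,D)$ | Lemma 4.2 | $\omega$ | $L_D$ for $n=11$ is at least |
|---|---|---|---|---|
| $\le2.2$ | $(1,\ n-5)$ | (1), $k=2$ | 1.8 | 0.031 |
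| $[2.2,\,2.68]$ | $(2,\ n-7)$ | (1), $k=3$ | 1.8 | 0.027, 0.027 |
| $[2.68,\,3]$ | $(2.57,\ n-9)$ | (2), $k=4$ | 1.3 | 0.027, 0.077 |

By Lemma 2.2, the minimum over each of the last two intervals is attained at an endpoint. Since $t\le t(3)<\tau_4$, inequality (3.7) gives $\gamma\ge0.027\,\tau_4^{\,11-n}$. This contradicts (4.1).

From now on, let $r=\lceil\rho_1\rceil\ge4$ and $s=n-2r$. Take $\omega=1.2$ if $r=4$, and $\omega=1.1$ if $r\ge5$.

**Case 2.** $s\le2$.

Here $r\ge5$. Since $\rho_2>r-2$, Lemma 4.1 gives $s\ge0$. Use the admissible pair $(r-2,s+1)$ with $\eta=1$. As $3.7<t<r-1/r$,
$$\frac2\gamma\le\frac t{t-1}\,t^s(t+1.1)<1.4\Bigl(r-\frac1r\Bigr)^s(r+1.1).$$
On the other hand, (4.1) gives $2/\gamma>(\tau_4+1)\tau_4^{\,2r+s-8}$.

For $(r,s)=(5,2)$, the upper bound is less than $197$ and the lower bound exceeds $207$. Their ratio decreases when $s$ decreases. Increasing $r$ by one multiplies the upper bound by less than $2$ and the lower bound by $\tau_4^2>7$. So we have a contradiction for all $r\ge5$ and $0\le s\le2$.

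**Case 3.** $s\ge3$.

Put $\tau=\tau_r$, $T=\tau_{r+1}$ and
$$s_0=\frac{\ln((r-1)(\tau+1))}{\ln(T/\tau)}.$$
Then $s_0=7.372\ldots$ for $r=4$ and $s_0=12.212\ldots$ for $r=5$. For $r\ge6$, equation (3.6) gives $r-1.2<\tau<r-1$ and $1<T-\tau<1.03$. Hence $1/r<\ln(T/\tau)<1.03/(r-1.2)$, and
$$3.26(r-1.2)<s_0<2r\ln r\qquad(r\ge6). \tag{4.2}$$

Since $T^2/(T+1)=r-1$, Lemma 3.3 applied to $DK(r,s)$ and $DK(r+1,s-2)$ gives
$$\gamma<2\min\Bigl\{\frac{\tau^{-s}}{\tau+1},\ (r-1)T^{-s}\Bigr\}.$$
For $s=3$ only the first double kite is needed, because the first term is the smaller one when $s<s_0$.

We have $t=t(\rho_1)<T$. If $t\le\tau$, use the first term. If $t=\tau^{1-u}T^u$ with $0<u<1$, use the geometric mean of the two terms with weights $1-u$ and $u$. In either case,
$$\gamma<2H(\rho_1)\,t^{-s},\qquad H(\lambda):=\frac{\max\{1,\ t(\lambda)/\tau\}^{s_0}}{\tau+1}. \tag{4.3}$$

Choose $a,b$ with $r-1<a<r-1+4/r^2$ and $a<b<r$. By Lemma 4.2, the pair $(\nu,s-j)$ is admissible for

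- $j=0$ and $\nu\ge\beta_r$, if $\rho_1\in[r-1,a]$;
- $j=1$ and $\nu=r-1$, if $\rho_1\in[a,b]$;
- $j=3$ and $\nu\ge\beta_{r+1}$, if $\rho_1\in[b,r]$.

Since $s\ge3$, Corollary 3.5 yields
$$\gamma\ge2F_j(\rho_1)\,t^{-s},\qquad F_j(\lambda):=\frac{t^j(1-t^{-2})}{(1+t^{j-3})\bigl(\frac1{\lambda-\nu}+\frac\omega t\bigr)}.$$
To contradict (4.3), we show that $F_j>H$ on the corresponding interval. As functions of $\theta$, $F_j$ is log-concave by Lemma 2.2 and $H$ is log-convex. So it is enough to compare them at the endpoints.

**Subcase 3.1.** $r\in\{4,5\}$.

The endpoint values are bounded as follows.

| $r$ | Interval | $j$ | $\nu$ | $F_j$ is at least | $H$ is at most |
|---|---|---|---|---|---|
| 4 | $[3,\,3.2]$ | 0 | 2.57 | 0.29, 0.41 | 0.27, 0.37 |
| 4 | $[3.2,\,3.75]$ | 1 | 3 | 0.40, 1.74 | 0.37, 1.54 |
| 4 | $[3.75,\,4]$ | 3 | 3.65 | 1.83, 7.5 | 1.54, 2.7 |
| 5 | $[4,\,4.12]$ | 0 | 3.65 | 0.28, 0.37 | 0.21, 0.27 |
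| 5 | $[4.12,\,4.8]$ | 1 | 4 | 0.39, 2.7 | 0.27, 2.2 |
| 5 | $[4.8,\,5]$ | 3 | 4.71 | 4.0, 14 | 2.2, 3.7 |

**Subcase 3.2.** $r\ge6$.

Take $a=r-1+3/r^2$ and $b=r-1/r$. By (2.2), we may take $\nu=r-1-\frac2{r+1}$ for $j=0$ and $\nu=r-\frac2{r+2}$ for $j=3$. Throughout $[r-1,r]$ we have
$$t>r-1.25,\qquad \frac\omega t<\frac14,\qquad\frac{1-t^{-2}}{1+t^{-2}}>0.9 .$$

By (3.6), $a-\tau-\tau^{-1}<2/r^2$. Also $d\theta/d\lambda=1/(t-t^{-1})<1/(r-2)$. Hence, on $[r-1,a]$, inequality (4.2) gives
$$(\tau+1)H<\exp\frac{4\ln r}{r(r-2)}<1.35 .$$
On the same interval,
$$(\tau+1)F_0>\frac{1.8(r-0.2)}{r+1.5}>1.39 .$$
At its right endpoint,
$$(\tau+1)F_1(a)>\frac{0.9(r-1.25)(r-0.2)}{r^2/3+1/4}>2 .$$

On $[b,r]$ we have $t>r-1/2$. Therefore
$$F_1(b)\ge\frac{t-2/t}{1+2.1/(r-1)}>(r-1)e^{-2.1/(r-1)} .$$
Since $T+T^{-1}-b>1/r$ and $T<r$, we have $\ln(T/t(b))>1/r^2$. So
$$H(b)=(r-1)\bigl(t(b)/T\bigr)^{s_0}<(r-1)e^{-s_0/r^2}.$$
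For $r\ge6$ we have $3.26(r-1.2)(r-1)>2.1r^2$. Thus (4.2) gives $F_1(b)>H(b)$.

Finally, for $j=3$ and $\lambda\in[b,r]$, we have $\lambda-\nu\ge\frac{r-2}{r(r+2)}\ge\frac1{2r}$. Hence
$$F_3>\frac{0.95(r-1/2)^3}{4r+1/2}>r-1>H .$$

Every case leads to a contradiction, so $G$ is a double kite. The orders $n\le10$ of Conjecture 1.1 are covered by [13]. ∎

### 4.3 The proof of the Jovović–Koledin–Stanić conjecture

**Proof of Theorem 1.4.** Suppose that $G$ is an extremal tree of order $n\ge21$ and is not a double comet. Lemma 3.3 with $k=5$ gives
$$\gamma<\frac{5/3}{2^{n-11}-1}<0.00163\cdot2^{21-n}. \tag{4.4}$$
This justifies the choices of $\omega$ below. By (2.3), we have $\beta_6<2.075$, $\beta_7<2.289$ and $\beta_8<2.489$.

**Case 1.** $\rho_1\le2.5$.

We argue as in Case 1 of the previous proof. In the first row, take $\lambda=2.11$ and $\eta=0.9$.

| Range of $\rho_1$ | $(\nu,D)$ | Lemma 4.2 | $\omega$ | $L_D$ for $n=21$ is at least |
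|---|---|---|---|---|
| $\le2.11$ | $(1,\ n-5)$ | (1), $k=2$ | 2.2 | 0.0018 |
| $[2.11,\sqrt5]$ | $(2.075,\ n-13)$ | (2), $k=6$ | 2.2 | 0.0021, 0.0033 |
| $[\sqrt5,\,2.33]$ | $(2.075,\ n-12)$ | (3), $k=6$ | 1.7 | 0.0022, 0.00167 |
| $[2.33,\sqrt6]$ | $(2.289,\ n-15)$ | (2), $k=7$ | 1.5 | 0.0017, 0.0039 |
| $[\sqrt6,\,2.5]$ | $(2.289,\ n-14)$ | (3), $k=7$ | 1.5 | 0.0020, 0.0021 |

Since $t\le2$, Lemma 2.2 and (3.7) give $\gamma\ge0.00167\cdot2^{21-n}$. This contradicts (4.4).

From now on, let $\rho_1>2.5$. Define $k\ge5$ by $k+1<\rho_1^2\le k+2$, and put $m=n-2k-1$. We write $z=t^2$, so that $z=\lambda^2-2-1/z<k$ whenever $\lambda^2\le k+2$.

**Case 2.** $m\le6$.

Here $k\ge7$. Put $\eta=\sqrt{k+1}-\sqrt k$. Since $k+1<\rho_1^2<n$, inequality (4.4) gives $\gamma<1/(2\sqrt n)<\eta$. Thus $\rho_2>\sqrt k$, and Lemma 4.1 gives $n\ge2k+4$.

The pair $(\sqrt k,4)$ is admissible by Lemma 4.2(1) with $k+1$ in place of $k$. Taking $\lambda=\sqrt{k+2}$ and $\omega=1.3$ in Corollary 3.5, we obtain
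$$\gamma>\frac4{(k^2+1)(2k+2.3)}>k^{-3}.$$
This contradicts (4.4): use $n\ge21$ for $k=7,8$, and $n\ge2k+4$ for $k\ge9$.

**Case 3.** $m\ge7$.

Let $(m_0,c_0,\omega)=(10,1.12,1.4)$ if $k=5$, and $(7,1.1,1.3)$ if $k\ge6$. Then $m\ge m_0$. Put $\tau=\sqrt{k-1}$ and $T=\sqrt k$. Lemma 3.3 applied to $DC(k,m+1)$ and $DC(k+1,m-1)$ gives
$$\gamma<c_0\min\bigl\{(\tau-\tau^{-1})\tau^{-m},\ k(T-T^{-1})T^{-m}\bigr\}.$$
The function $(t-t^{-1})t^{-m}$ is decreasing for $t\ge2$ and log-concave in $\theta$. Hence, at $\lambda=\rho_1$,
$$\gamma<c_0k^u\,(t-t^{-1})t^{-m},\qquad u:=\max\Bigl\{0,\ \frac{\ln(z/(k-1))}{\ln(k/(k-1))}\Bigr\}.$$

By Lemma 4.2(3) and (2), the pair $(\nu,m-j)$ is admissible for $j=3$, $\nu\ge\beta_{k+2}$ and for $j=6$, $\nu\ge\beta_{k+3}$. When $\rho_1>\nu$, Corollary 3.5 gives
$$\gamma\ge B_j(\rho_1)\,(t-t^{-1})t^{-m},\qquad B_j(\lambda):=\frac{2t^j}{(1+t^{j-m_0})\bigl(\frac t{\lambda-\nu}+\omega\bigr)}.$$
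It remains to show that $B_j>c_0k^u$ for a suitable $j$. As before, on any interval it is enough to check the endpoints.

**Subcase 3.1.** $k=5$.

| Interval | $j$ | $\nu$ | $B_j$ is at least | $c_0k^u$ is at most |
|---|---|---|---|---|
| $[2.5,\,2.53]$ | 3 | 2.289 | 1.45, 1.70 | 1.12, 1.49 |
| $[2.53,\sqrt7]$ | 6 | 2.489 | 2.6, 13 | 1.49, 5.6 |

**Subcase 3.2.** $k\ge6$.

We use the bound $t/(\lambda-\nu)<2(z+1)/(\lambda^2-\nu^2)$.

First let $k+1<\lambda^2\le k+1+2/k$. Take $j=3$ and $\nu^2=k+1/(k-1)$. Here $z<k-1+1/k$, so $u<1/(k-1)$ and $c_0k^u<1.1\cdot6^{1/5}<1.6$.

If $z\le k-1$, then $u=0$, $z>4.79$ and $\lambda^2-\nu^2>0.8$. Thus
$$B_3>\frac{2z^{3/2}}{1.05(2.5z+3.8)}>1.2>c_0.$$
If $z>k-1$, then $z>5$ and $\lambda^2-\nu^2>1$. Thus
$$B_3>\frac{2z^{3/2}}{1.04(2z+3.3)}>1.6>c_0k^u.$$

Next let $k+1+2/k\le\lambda^2\le k+2$. Take $j=6$ and $\nu^2=k+1+1/k$. Here $z>k-1\ge5$. At the left endpoint, $\lambda^2-\nu^2=1/k>1/(z+1)$, so
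$$B_6>\frac{2z^3}{1.45\,(2(z+1)^2+1.3)}>2>c_0k^u.$$
At the right endpoint, $\lambda^2-\nu^2\ge5/6$, so
$$B_6>\frac{2z^3}{1.45\,(2.4z+3.7)}>2z>c_0k\ge c_0k^u .$$

Every case leads to a contradiction, so $G$ is a double comet. The orders $n\le20$ of Conjecture 1.2 are covered by [9]. ∎

## 5 Concluding remarks

By Theorems 1.3 and 1.4, the minimum gap of any given order can be found by comparing at most $n/2$ explicit graphs. We have not excluded the possibility that two different double kites, or two different double comets, tie for some $n$.

Theorem 1.5 does not depend on a graph class, and Lemma 4.1 holds in every class of connected graphs that is closed under deleting an edge of a cycle. Beyond this, the proofs mainly use the two largest spectral radii $\alpha_k,\beta_k$ and the structure of $E_k$. It would be interesting to apply the same approach to bipartite graphs and to $K_{r+1}$-free graphs.
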